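\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\rl}{\mathbb{R}}
\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fp}{\mathfrak{p}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the Hilbert--Mumford criterion for nilsolitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Hashimoto's numerical criterion for a nilpotent Lie group to admit a left-invariant Ricci soliton. The soliton is found by minimising the norm of the Lie bracket with a Hilbert--Schmidt penalty, and no convexity or invariant theory is used. The equality clause of the original statement fails for some inner products on the five-dimensional Heisenberg algebra. We prove a corrected criterion for all the inner products allowed there, and we prove the original statement in every case in which it is true.
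\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

No left-invariant metric on a non-abelian nilpotent Lie group is Einstein, and the natural substitutes are the left-invariant Ricci solitons, or \textit{nilsolitons}. Some groups carry one and others do not. Hashimoto \cite{Has} gave a test for this, modelled on the Hilbert--Mumford criterion of Geometric Invariant Theory (GIT). The aim of this paper is to prove the test by linear algebra and compactness, and to repair its equality clause.

Let $N$ be a connected and simply connected nilpotent Lie group of dimension $n$, with Lie algebra $\Fn$ and bracket $\mu \neq 0$. Fix a pre-Einstein derivation $\phi$ of $\mu$ (see \S \ref{scpre}) and put $S := I - \phi$. Fix also an inner product $\langle , \rangle$ which is \textit{compatible}, meaning that $\phi$ is self-adjoint, and write $A^t$ for the adjoint of $A$. We set
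\begin{equation*}
	\Fp := \{ \lambda \in \End (\Fn) \mid \lambda^t = \lambda, \ [\lambda , S] = 0, \ \tr (S \lambda) = 0 \}, \qquad \Fd := \{ D \in \Der (\mu) \mid [D , \phi] = 0 \}.
\end{equation*}
Throughout, \textit{diagonalisable} means diagonalisable over $\rl$. If $A e_i = a_i e_i$ for a basis $\{ e_i \}_{i=1}^n$, and $\mu (e_i , e_j) = \sum_k \mu_{ij}^k e_k$, the Hilbert--Mumford weight of $A$ is
\begin{equation*}
	\nu (A ; \mu) := \max \{ a_k - a_i - a_j \mid \mu_{ij}^k \neq 0 \} .
\end{equation*}
According to \cite[Theorem 1.1]{Has}, $N$ admits a nilsoliton if and only if
\begin{equation} \tag{H} \label{H}
	\text{$\nu (\lambda ; \mu) \ge 0$ for all $\lambda \in \Fp$, with equality exactly when $\lambda \in \Der (\mu)$.}
\end{equation}

One part of this assertion is false as it stands. The five-dimensional Heisenberg group admits a nilsoliton, and yet for a suitable compatible inner product there is $\lambda \in \Fp \setminus \Der (\mu)$ with $\nu (\lambda ; \mu) = 0$; see \S \ref{scex}. The reason is that $\nu (A ; \mu)$ depends only on the filtration
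\begin{equation*}
	F_a (A) := \bigoplus_{b \le a} \ker (A - bI), \qquad a \in \rl .
\end{equation*}
We therefore call diagonalisable endomorphisms $A$ and $B$ \textit{equivalent}, and write $A \sim B$, if $F_a (A) = F_a (B)$ for all $a$. With this notion the criterion holds in the generality claimed in \cite{Has}.

\begin{theorem} \label{thmain}
	Let $\langle , \rangle$ be any compatible inner product. Then $N$ admits a left-invariant Ricci soliton if and only if
	\begin{equation} \tag{H$'$} \label{Hp}
		\text{$\nu (\lambda ; \mu) \ge 0$ for all $\lambda \in \Fp$, with equality exactly when $\lambda \sim D$ for some $D \in \Fd$.}
	\end{equation}
\end{theorem}

The second result settles when the original wording is correct. We say that a compatible inner product is \textit{adapted} if $D^t \in \Fd$ for every diagonalisable $D \in \Fd$. This holds whenever $\Fd$ is closed under adjoints, and so it is automatic if the eigenvalues of $\phi$ are simple. A passing remark in \cite[\S 1.2]{Has} suggests that a hypothesis of this kind was intended there.

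\begin{theorem} \label{thorig}
	Let $\langle , \rangle$ be any compatible inner product. Then \eqref{H} holds if and only if $N$ admits a left-invariant Ricci soliton and $\langle , \rangle$ is adapted. Moreover, if $N$ admits a left-invariant Ricci soliton, then an adapted inner product exists.
\end{theorem}

Thus the sufficiency of \eqref{H} and the necessity of $\nu \ge 0$ hold exactly as stated in \cite{Has}, and for adapted inner products so does the whole of \cite[Theorem 1.1]{Has}. That theorem fails precisely when $N$ has a nilsoliton and the inner product is not adapted.

The existence proof runs as follows. We minimise $\Vert \rho (g) \mu \Vert^2 + \varepsilon \Vert g \Vert^2$ over a suitable group, where $\rho$ is the change of basis action. If the minimisers stay bounded as $\varepsilon \to 0$, they subconverge to a nilsoliton. If not, their normalised logarithms subconverge to some $\lambda$ with $\nu (\lambda ; \mu) \le 0$, and the criterion supplies a derivation $D \sim \lambda$. Replacing a minimiser $g$ by $g \exp (- \tau D)$ for small $\tau > 0$ then leaves the first term unchanged and decreases the second, which is absurd.

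\subsection{Related topics}

The link between nilsolitons and the Kempf--Ness theory \cite{KN} comes from the work of Heber \cite{Heb} and Lauret \cite{Lau}. Nikolayevsky \cite[Theorem 2]{Nik} showed that a nilsoliton exists if and only if the orbit of $\mu$ under a certain reductive group is closed, and Jablonski \cite[\S 6]{Jab11} derived a numerical test from the closedness of this orbit. Our group is Nikolayevsky's, up to connected components, and the passage from a minimum to a nilsoliton is his \cite[Lemma 1]{Nik}.

The form of \eqref{Hp} is the one to be expected from GIT. For complex groups, Teleman \cite{Tel} works with the same equivalence relation, and he points out that the weight of a polystable point can vanish in directions outside its stabiliser. General numerical criteria for polystability are due to him, to Mundet i Riera \cite{Mun}, and, for real groups, to Biliotti--Windare \cite{BW}.

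Our main contribution is therefore the proof. The argument in \cite{Has} relies on a symmetric space, on geodesic convexity together with its equality case, and on a separate existence theorem for invariant convex functions. The route through closed orbits needs the real Kempf--Ness and Hilbert--Mumford theorems of Richardson--Slodowy \cite{RS}, whose self-contained proof by B\"ohm--Lafuente \cite{BL} reduces to abelian groups and constructs separating invariant functions. The arguments in \cite{Tel,Mun,BW} deal with the stabiliser by passing to centralisers. None of these tools appears below. We quote only the formula for the Ricci curvature, the algebraic form of the soliton equation, and the existence and uniqueness of $\phi$.

Perturbing an equation and extracting a destabilising direction from unbounded solutions is the strategy of Uhlenbeck--Yau \cite{UY}; a finite-dimensional version, by the continuity method, is in L\"ubke--Teleman \cite[\S 1.2]{LT}. Hilbert--Schmidt regularisers for the Kempf--Ness function are used for algorithmic purposes by B\"urgisser et al.\ \cite{BFG}. The step that we have not seen elsewhere is the use of such a penalty to dispose of the stabiliser through the single identity \eqref{eqkey}, with no knowledge of the structure of $\Fd$.

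\medskip

\noindent \textbf{Organisation of the paper.} The quoted facts and their immediate consequences are collected in \S \ref{scpre}. In \S \ref{scvar} we discuss filtrations and the penalised energy. Theorem \ref{thmain} is proved in \S \ref{schm}, Theorem \ref{thorig} in \S \ref{sceq}, and the counterexample is given in \S \ref{scex}.

\section{Preliminaries on nilsolitons} \label{scpre}

Everything in this section is known. The group $GL(\Fn)$ acts on $\wedge^2 \Fn^* \otimes \Fn$ by $\rho (g) \mu := g \mu (g^{-1} \cdot , g^{-1} \cdot)$, with derivative
\begin{equation*}
	\rho_* (A) \mu = A \mu (\cdot , \cdot) - \mu (A \cdot , \cdot) - \mu (\cdot , A \cdot) .
\end{equation*}
Thus $A \in \Der (\mu)$ if and only if $\rho_* (A) \mu = 0$. An inner product on $\Fn$ gives the norms $\Vert A \Vert^2 = \tr (A^t A)$ and $\Vert \mu \Vert^2 = \sum_{i,j,k} (\mu_{ij}^k)^2$, the latter computed in any orthonormal basis, and $\rho_* (A^t)$ is the adjoint of $\rho_* (A)$.

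\begin{proposition} \emph{(see \cite[\S 2]{Nik}, \cite[Proposition 1.1]{Lau} and \cite[Theorem 1]{Jab14})} \label{ppric}
	For any inner product on a nilpotent Lie algebra $(\Fn , \mu)$, the Ricci endomorphism of the associated left-invariant metric satisfies
	\begin{equation} \label{eqric}
		4 \tr (\Ric_{\mu} A) = \langle \rho_* (A) \mu , \mu \rangle \qquad \text{for all $A \in \End (\Fn)$.}
	\end{equation}
	The metric is a Ricci soliton if and only if $\Ric_{\mu} \in \rl I + \Der (\mu)$.
\end{proposition}

In particular $\tr (\Ric_{\mu} D) = 0$ for every derivation $D$. Also, $\Ric_{\mu}$ commutes with every self-adjoint derivation $D$ (cf.~\cite[Lemma 2.2]{Heb}), because for all $A$
\begin{equation*}
	4 \tr ([\Ric_{\mu} , D] A) = \langle \rho_* ([D , A]) \mu , \mu \rangle = \langle \rho_* (A) \mu , \rho_* (D) \mu \rangle - \langle \rho_* (A) \rho_* (D) \mu , \mu \rangle = 0 .
\end{equation*}
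Finally, if $A = \diag (a_1 , \dots , a_n)$ in an orthonormal basis, then
\begin{equation} \label{eqdiag}
	4 \tr (\Ric_{\mu} A) = \sum_{i,j,k} (a_k - a_i - a_j) (\mu_{ij}^k)^2 , \qquad \Vert \rho (\exp A) \mu \Vert^2 = \sum_{i,j,k} e^{2 (a_k - a_i - a_j)} (\mu_{ij}^k)^2 .
\end{equation}

\begin{definition}
	A diagonalisable derivation $\phi$ is \textbf{pre-Einstein} if $\tr (\phi D) = \tr D$ for all $D \in \Der (\mu)$.
\end{definition}

\begin{theorem} \emph{(Nikolayevsky \cite[Theorem 1]{Nik})} \label{thpre}
	Pre-Einstein derivations exist, and any two of them are conjugate under an automorphism of $(\Fn , \mu)$.
\end{theorem}

\begin{lemma} \label{lmsol}
	If $N$ admits a nilsoliton, then some compatible inner product $\langle , \rangle_*$ has Ricci endomorphism $cS$ with $c \neq 0$.
\end{lemma}

\begin{proof}
	Take an inner product with $\Ric_{\mu} = cI + D$, $D \in \Der (\mu)$. Then $\tr (\Ric_{\mu}^2) = c \tr \Ric_{\mu}$, and $4 \tr \Ric_{\mu} = - \Vert \mu \Vert^2 \neq 0$, so $c \neq 0$. The derivation $\phi' := - D / c$ is self-adjoint, and it is pre-Einstein because $\Ric_{\mu} = c (I - \phi')$ is orthogonal to $\Der (\mu)$. Hence $\phi' = h \phi h^{-1}$ for an automorphism $h$. The pull-back of the inner product by $h$ has Ricci endomorphism $cS$, and in particular makes $\phi$ self-adjoint.
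\end{proof}

\section{Variational formalism} \label{scvar}

\subsection{Filtrations}

Let $A$ be diagonalisable, and write $F_a = F_a (A)$ and $F_{<a} = \bigcup_{b<a} F_b$. We say that an endomorphism \textbf{lowers} the filtration if it maps $F_a$ into $F_{<a}$ for every $a$. Such endomorphisms are nilpotent and form a vector space. Note also that $A$ is a derivation if and only if $a_k - a_i - a_j = 0$ whenever $\mu_{ij}^k \neq 0$, in which case $\nu (A ; \mu) = 0$.

\begin{lemma} \label{lmfil}
	Let $A$ be diagonalisable.
	\begin{enumerate}
		\item The number $\nu (A ; \mu)$ does not depend on the eigenbasis. If $B \sim A$, then $\nu (B ; \mu) = \nu (A ; \mu)$ and $B - A$ lowers the filtration.
		\item For each inner product there is a unique self-adjoint $A^{\sharp} \sim A$. If the inner product is compatible and $[A , \phi] = 0$, then $[A^{\sharp} , \phi] = 0$ and $\tr (S A^{\sharp}) = \tr (SA)$.
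	\end{enumerate}
\end{lemma}

\begin{proof}
	Testing on an eigenbasis shows that $\nu (A ; \mu)$ is the least $c$ such that $\mu (F_a , F_b) \subset F_{a+b+c}$ for all $a, b$. Both $A$ and $B$ act on $F_a / F_{<a}$ as multiplication by $a$. This proves (1).

	For (2), $A^{\sharp}$ has to act on $F_a \cap F_{<a}^{\perp}$ as multiplication by $a$, and this defines it. If $\phi$ is self-adjoint and commutes with $A$, it preserves these subspaces and so commutes with $A^{\sharp}$. In that case $S (A^{\sharp} - A)$ lowers the filtration, so its trace is zero.
\end{proof}

\subsection{Penalised energy}

For $g \in GL (\Fn)$ commuting with $\phi$, let $g_{\sigma}$ be its restriction to the $\sigma$-eigenspace of $\phi$. Define
\begin{align*}
	G &:= \Big\{ g \in GL (\Fn) \ \Big| \ [g , \phi] = 0, \ \sum_{\sigma} \log |\det g_{\sigma}| = \sum_{\sigma} \sigma \log |\det g_{\sigma}| = 0 \Big\} , \\
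	\Fg &:= \{ A \in \End (\Fn) \mid [A , \phi] = 0, \ \tr A = \tr (\phi A) = 0 \} .
\end{align*}
The group $G$ contains $\exp (\Fg)$, and it is closed in $\End (\Fn)$ since $|\det| = 1$ on it. Every $g \in G$ is the product of an orthogonal map and $\exp L$, where $L := \frac12 \log (g^t g)$. This $L$ commutes with $\phi$ and has trace $\log |\det g_{\sigma}|$ on the $\sigma$-eigenspace, so $L \in \Fg \cap \Fp$.

\begin{proposition} \label{pppen}
	If $N$ admits no nilsoliton, there is an unbounded sequence $L_m \in \Fg \cap \Fp$ such that $\Vert \rho (\exp L_m) \mu \Vert$ is bounded and
	\begin{equation} \label{eqkey}
		\tr (\exp (2 L_m) D) = 0 \qquad \text{for all $m$ and all $D \in \Fd$ with $\tr D = 0$.}
	\end{equation}
\end{proposition}

\begin{proof}
	For each integer $m \ge 1$, the function
	\begin{equation*}
		E_m (g) := \Vert \rho (g) \mu \Vert^2 + \frac{1}{m} \Vert g \Vert^2
	\end{equation*}
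	has compact sublevel sets in $G$. Let $g_m$ be a minimiser, and put $L_m := \frac12 \log (g_m^t g_m)$. Then
	\begin{equation*}
		\Vert \rho (\exp L_m) \mu \Vert^2 = \Vert \rho (g_m) \mu \Vert^2 \le E_m (I) \le \Vert \mu \Vert^2 + n .
	\end{equation*}
	If $D \in \Fd$ and $\tr D = 0$, then $\tr (\phi D) = 0$ as well, so $D \in \Fg$. The first term of $E_m$ is constant along the curve $g_m \exp (\tau D)$. Hence the second has derivative zero at $\tau = 0$, that is, $\tr (g_m^t g_m D) = 0$. This is \eqref{eqkey}.

	Suppose that $L_m$ is bounded. Then a subsequence of $g_m$ converges to some $g_{\infty} \in G$. Passing to the limit in $E_m (g_m) \le E_m (g)$ shows that $\eta := \rho (g_{\infty}) \mu$ has the least norm in $\rho (G) \mu$. By \eqref{eqric}, $\Ric_{\eta}$ is orthogonal to $\Fg$. It also commutes with $\phi$, which is a self-adjoint derivation of $\eta$. Since $\Fg$ is the orthogonal complement of $\rl I + \rl \phi$ in the centraliser of $\phi$, we get $\Ric_{\eta} \in \rl I + \rl \phi$. So $(\Fn , \eta , \langle , \rangle)$ is a nilsoliton. As $\eta$ is isomorphic to $\mu$, this contradicts the hypothesis.
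\end{proof}

\section{Proof of the results}

\subsection{Hilbert--Mumford criterion} \label{schm}

\begin{proof}[Proof of Theorem \ref{thmain}]
	\textit{Necessity.} Take $\langle , \rangle_*$ as in Lemma \ref{lmsol}. Given $\lambda \in \Fp$, let $D \sim \lambda$ be self-adjoint for $\langle , \rangle_*$. By Lemma \ref{lmfil}, $[D , \phi] = 0$ and $\tr (SD) = 0$. Writing $D = \diag (d_1 , \dots , d_n)$ in a $\langle , \rangle_*$-orthonormal basis, \eqref{eqdiag} gives
	\begin{equation*}
		0 = 4c \tr (SD) = \sum_{i,j,k} (d_k - d_i - d_j) (\mu_{ij}^k)^2 .
	\end{equation*}
	Hence $\nu (\lambda ; \mu) = \nu (D ; \mu) \ge 0$. If equality holds, all the terms of the sum vanish, so $D \in \Fd$. Conversely, anything equivalent to a derivation has $\nu = 0$.

	\textit{Sufficiency.} Assume that \eqref{Hp} holds and that there is no nilsoliton. Take $L_m$ from Proposition \ref{pppen}, and pass to a subsequence with $0 < r_m := \Vert L_m \Vert \to \infty$. Choose orthonormal bases $\{ e_{m,i} \}_{i=1}^n$ with
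	\begin{equation*}
		L_m e_{m,i} = r_m \lambda_{m,i} \, e_{m,i}, \qquad \lambda_{m,1} \ge \dots \ge \lambda_{m,n} .
	\end{equation*}
	Along a further subsequence, $e_{m,i} \to e_i$ and $\lambda_{m,i} \to \lambda_i$ for all $i$. Then $L_m / r_m$ converges to the endomorphism $\lambda \in \Fg \cap \Fp$ given by $\lambda e_i = \lambda_i e_i$. As $\lambda$ is non-zero and trace-free, $\lambda_1 > 0$.

	By \eqref{eqdiag}, each of the sequences
	\begin{equation*}
		e^{2 r_m (\lambda_{m,k} - \lambda_{m,i} - \lambda_{m,j})} \langle \mu (e_{m,i} , e_{m,j}) , e_{m,k} \rangle^2
	\end{equation*}
	is bounded. So $\lambda_k - \lambda_i - \lambda_j \le 0$ whenever $\langle \mu (e_i , e_j) , e_k \rangle \neq 0$, that is, $\nu (\lambda ; \mu) \le 0$. By \eqref{Hp} there is $D \in \Fd$ with $D \sim \lambda$. Since $D - \lambda$ lowers the filtration, $\langle D e_i , e_i \rangle = \lambda_i$ for all $i$, and in particular $\tr D = 0$. Dividing \eqref{eqkey} by $e^{2 r_m \lambda_{m,1}}$, we obtain
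	\begin{equation*}
		\sum_{i=1}^n e^{2 r_m (\lambda_{m,i} - \lambda_{m,1})} \langle D e_{m,i} , e_{m,i} \rangle = 0 .
	\end{equation*}
	As $m \to \infty$, the terms with $\lambda_i < \lambda_1$ tend to zero, the terms with $\lambda_i = \lambda_1$ are eventually positive, and the first term tends to $\lambda_1 > 0$. This is a contradiction.
\end{proof}

\subsection{The equality clause} \label{sceq}

An element of $\Fp$ which is equivalent to a derivation has $\nu = 0$, and a derivation in $\Fp$ belongs to $\Fd$. Hence \eqref{H} holds if and only if both \eqref{Hp} and the following condition hold:
\begin{equation} \tag{$*$} \label{star}
	\text{if $\lambda \in \Fp$ and $\lambda \sim D$ for some $D \in \Fd$, then $\lambda \in \Fd$.}
\end{equation}

\begin{lemma} \label{lmadp}
	A compatible inner product satisfies \eqref{star} if and only if it is adapted.
\end{lemma}

The converse implication (that \eqref{star} forces the inner product to be adapted) serves only to show that the hypothesis cannot be weakened.

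\begin{proof}
	Suppose that the inner product is adapted, and let $\lambda \in \Fp$ be equivalent to $D \in \Fd$. For any diagonalisable $A$ we have $F_a (- A^t) = F_{<-a} (A)^{\perp}$. So $- \lambda$ is equivalent to the derivation $- D^t$, and $\nu (\lambda ; \mu) = \nu (- \lambda ; \mu) = 0$. This says that $\lambda_k - \lambda_i - \lambda_j = 0$ whenever $\mu_{ij}^k \neq 0$, so $\lambda \in \Fd$.

	Conversely, assume \eqref{star}. If $D \in \Fd$ is diagonalisable, then $\tr (SD) = 0$, so $D^{\sharp} \in \Fp$ by Lemma \ref{lmfil}, and hence $D^{\sharp} \in \Fd$. The difference $D - D^{\sharp}$ lies in $\Fd$ and lowers the filtration, so it is a sum of eigenvectors of $\ad D^{\sharp}$ in $\Fd$ with non-zero eigenvalues. Taking $\lambda = - D^{\sharp}$, it is thus enough to prove that $W^t \in \Fd$ whenever $\lambda \in \Fp \cap \Fd$, $W \in \Fd$ and $[\lambda , W] = wW$ with $w > 0$.

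	Put $\lambda_{\tau} := (\exp (\tau W) \lambda \exp (- \tau W))^{\sharp}$. This curve lies in $\Fd$ by what we just saw, it is smooth by the Gram--Schmidt process, and $\lambda_0 = \lambda$. Let $\dot{\lambda} \in \Fd$ be its derivative at $\tau = 0$. By Lemma \ref{lmfil}, $\exp (- \tau W) \lambda_{\tau} \exp (\tau W) - \lambda$ lowers the filtration of $\lambda$, and hence so does its derivative $\dot{\lambda} + wW$. The same is true of $W^t$, as $[\lambda , W^t] = - w W^t$. Therefore $\dot{\lambda} + w (W + W^t)$ is nilpotent and self-adjoint, so it vanishes, and $W^t \in \Fd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thorig}]
	The first statement follows from Theorem \ref{thmain} and Lemma \ref{lmadp}. For the second, run the proof of necessity in \S \ref{schm} with $\langle , \rangle = \langle , \rangle_*$. Then $D = \lambda$, so \eqref{H} holds, and $\langle , \rangle_*$ is adapted by the first statement.
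\end{proof}

\subsection{A counterexample to the original statement} \label{scex}

The following example can be checked independently of the proofs above. Let $\Fn$ have a basis $e_1 , \dots , e_5$ whose only non-zero brackets, up to skew-symmetry, are
\begin{equation*}
	\mu (e_1 , e_2) = \mu (e_3 , e_4) = \mu (e_1 , e_3) = e_5 .
\end{equation*}
In the basis $(f_1 , \dots , f_5) := (e_1 , e_2 , e_3 - e_2 , e_4 , e_5)$ the non-zero brackets are $\mu (f_1 , f_2) = \mu (f_3 , f_4) = f_5$, so $\Fn$ is the Heisenberg algebra. If the $f_i$ are declared orthonormal, then
\begin{equation*}
	\Ric_{\mu} = \diag \big( - \tfrac12 , - \tfrac12 , - \tfrac12 , - \tfrac12 , 1 \big) = - 2 (I - \phi), \qquad \phi := \tfrac34 \diag (1,1,1,1,2) \in \Der (\mu) .
\end{equation*}
So $N$ admits a nilsoliton, and $\phi$ is pre-Einstein by \eqref{eqric}.

Now declare the $e_i$ orthonormal instead. The matrix of $\phi$ is the same in both bases, so this inner product is compatible, and $S = \diag (\frac14 , \frac14 , \frac14 , \frac14 , - \frac12)$. Consider
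\begin{equation*}
	\lambda := \diag (1 , -1 , 0 , 0 , 0) \in \Fp
\end{equation*}
in the basis $\{ e_i \}$. The values of $\lambda_k - \lambda_i - \lambda_j$ on the three brackets are $0$, $0$ and $-1$. Hence $\nu (\lambda ; \mu) = 0$ although $\lambda$ is not a derivation, and \eqref{H} fails. In agreement with Theorem \ref{thmain}, $\lambda$ is equivalent to the derivation with matrix $\diag (1 , -1 , 0 , 0 , 0)$ in the basis $\{ f_i \}$.

\begin{remark}
	In this example $\log \Vert \rho (\exp (\tau \lambda / 2)) \mu \Vert^2 = \log (4 + 2 e^{- \tau})$, which is strictly convex in $\tau$ and has asymptotic slope zero. The step of \cite[\S 4.1]{Has} that fails is therefore the claim that, when the energy attains its minimum, its asymptotic slope is positive on every ray from the base point that is not generated by a derivation.
\end{remark}

\end{document}
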